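\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\HC}{H_{\rm C}}
\newcommand{\LR}{{\rm LR}}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Asymptotically perfect impurity Bell states from a large ideal quantum bath}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an ideal Bose gas alone can put two distinguishable impurities into an asymptotically perfect Bell state. The impurities share a one-dimensional harmonic trap with $N$ bosons and are repelled by them through a contact interaction. For every fixed repulsion and mass ratio, and without any direct interaction between the impurities, their left/right ground state converges to $|\Phi^+\rangle$ as $N\to\infty$. The concurrence deficit is asymptotic to an explicit constant times $(\ln N)^{-3/2}$. The impurity-bath entropy vanishes like $(\ln N)^{-3/2}\ln\ln N$, and so does not follow a power of $N$. A direct attraction between the impurities gives the same limiting state, any fixed direct repulsion gives $|\Psi^+\rangle$, and any fixed larger number of non-interacting impurities forms a Greenberger-Horne-Zeilinger state. The bunching follows from an energy inequality that holds at every particle number.
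\end{abstract}

\maketitle

\section{Introduction}

Maximally entangled states are a basic resource of quantum technology~\cite{Horodecki}, and it is natural to ask which simple Hamiltonians have them as ground states. Ultra-cold atoms are a good place to look. Their interactions are tunable~\cite{Review}, and spatial entanglement between individual atoms has been measured~\cite{Bergschneider}.

Impurities in a Bose gas are of particular interest because the gas mediates an attraction between them, which can bind~\cite{Camacho} and entangle them~\cite{Charalambous,Theel}. In a one-dimensional trap a repulsive impurity is pushed to the edge of the cloud~\cite{DVZ15,GarciaMarch}. Dehkharghani, Volosniev and Zinner~\cite{DVZ18} found, in an adiabatic approximation for up to about a hundred bosons, that two impurities gather at the same edge. Further orderings have been mapped numerically for three pairs of atoms~\cite{AnhTai25}. For a single impenetrable impurity, Biroli~\cite{Biroli} recently solved the case of three bosons through a mapping to a capture problem, in which the edge moves outwards as $\sqrt{\ln N}$~\cite{Krapivsky}.

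The work closest to ours is that of Anh-Tai \emph{et al.}~\cite{AnhTai}, who proposed using the two edges as a qubit and studied the idea by exact diagonalization with up to ten bosons. They obtained $|\Psi^+\rangle=(|{\rm LR}\rangle+|{\rm RL}\rangle)/\sqrt2$ for mutually repelling impurities. The bunched state $|\Phi^+\rangle=(|{\rm LL}\rangle+|{\rm RR}\rangle)/\sqrt2$, however, was degraded by entanglement with the bath. The concurrence of about $0.964$ that they quote for it combines a direct attraction between the impurities, an attractive bath, and bath atoms fifteen times heavier than the impurities. Without a direct interaction they met a trade-off: a very heavy bath decoheres the impurities less, but also fails to bind them.

Here we prove that none of these three resources is needed, and that the trade-off disappears when the bath is large. The bath-induced preference for bunching decays at worst like $1/N$, whereas tunnelling through the cloud is smaller than any power of $N$. At the same time, the probability of exciting even one bath atom tends to zero. We determine the resulting approach to the Bell state exactly, including its prefactor, and extend the result to any fixed number of impurities. No adiabatic or mean-field approximation is assumed. The proofs combine the separation of the centre of mass~\cite{Kohn}, Agmon's localization method~\cite{Agmon} and the pull-through formula~\cite{Frohlich}. Our use of a reflection to fix the sign of an induced force is similar in spirit to Ref.~\cite{Kenneth}.

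Section~\ref{sec:model} defines the model and states the result. Section~\ref{sec:order} determines where the impurities are, Section~\ref{sec:coh} computes their coherence, and Section~\ref{sec:concl} concludes. Two one-body calculations are given in the appendices.

\section{Model and quantities of interest}
\label{sec:model}

We consider $M\ge2$ distinguishable impurities at $x=(x_1,\dots,x_M)$ and $N$ ideal bosons of species C at $y=(y_1,\dots,y_N)$, all with the same trap frequency. In the oscillator units of the impurities,
\begin{gather}
H=\sum_a\Big(-\tfrac12\partial_{x_a}^2+\tfrac12x_a^2\Big)+\lambda\sum_{a<b}\delta(x_a-x_b)+\HC+V,\\
\HC=\sum_ih_i,\qquad h=-\frac{\partial_y^2}{2\mu}+\frac{\mu y^2}2-\frac12,\qquad V=\sum_aV_a,\qquad V_a=g\sum_i\delta(x_a-y_i).\nonumber
\end{gather}
For $M=2$ this is the model of Ref.~\cite{AnhTai} with $\mu=m_{\rm C}/m$, $g=g_{\rm AC}=g_{\rm BC}>0$, $\lambda=g_{\rm AB}$ and $g_{\rm C}=0$. Contact terms and operator inequalities are understood as quadratic forms. The ground state $\Psi$, of energy $E$, is unique and positive. It is therefore invariant under permutations within the bath, permutations of the impurities, and the inversion $(x,y)\to(-x,-y)$.

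The eigenfunctions of $h$ are $\phi_n$, with eigenvalues $n=0,1,\dots$. We write $\Omega=\phi_0^{\otimes N}$ for the undisturbed bath and $N_+$ for the number of bosons outside $\phi_0$.

The qubit of an impurity is the sign $s_a\in\{-1,+1\}=\{{\rm L},{\rm R}\}$ of its position. Tracing out the distances $r_a=|x_a|$ and the bath gives
\begin{equation}
(\rho_\LR)_{ss'}=\int_{r_a>0}\!dr\int dy\;\Psi(sr,y)\,\Psi(s'r,y),
\end{equation}
where $sr=(s_1r_1,\dots,s_Mr_M)$. Reference~\cite{AnhTai} instead integrates the two-body density matrix over half-lines. If all its arguments are integrated independently, this prescription gives, for $M=2$,
\begin{equation}
(\tilde\rho_\LR)_{ss'}=\frac{\langle\Theta_{s'},\Theta_s\rangle}{\sum_{s''}\|\Theta_{s''}\|^2},\qquad\Theta_s(y)=\int_{r_a>0}\Psi(sr,y)\,dr .
\end{equation}
We treat both definitions. We denote by $\mathcal C$ the concurrence~\cite{Wootters} of $\rho_\LR$, and by $S$ the von Neumann entropy between all the impurities and the bath. Finally, let $\Pi$ be the reflection $y\to-y$ of the bath alone, let $P$ be the probability that $\Pi=-1$, and define the visibility
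\begin{equation}
\V=\langle\Psi,\Pi\Psi\rangle=1-2P .
\end{equation}

Throughout, $M,g,\mu,\lambda$ are fixed and $N$ is large. The constants $c,C>0$ do not depend on $N$, and $\eta$ stands for any quantity bounded by $Ce^{-cN^{1/3}}$.

\begin{theorem}
Let $g>0$ and $\mu>0$. Either let $\lambda\le0$ and $s=({\rm R},\dots,{\rm R})$, or let $M=2$, $\lambda>0$ and $s=({\rm L},{\rm R})$. Write $\bar s=-s$.

(a) As $N\to\infty$,
\begin{equation}\label{eq:rho}
\rho_\LR=\tfrac12\Big[|s\rangle\langle s|+|\bar s\rangle\langle\bar s|+\V\big(|s\rangle\langle\bar s|+|\bar s\rangle\langle s|\big)\Big]+O(\eta),
\end{equation}
with $1-\V\le C(\ln N)^{-3/2}$ and $S\le C(\ln N)^{-3/2}\ln\ln N$. For $M=2$ we have $\mathcal C=\V+O(\eta)$.

(b) In the cases with $\lambda\ge0$, also $S\ge c(\ln N)^{-3/2}\ln\ln N$, and
\begin{equation}\label{eq:law}
1-\V=\frac{2Mg\,\mu^{-5/2}I(\mu)+o(1)}{(\ln N)^{3/2}},
\end{equation}
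where
\begin{equation}\label{eq:I}
I(\mu)=\int_0^\infty\!\!\int_0^\infty\frac{\nu\,\sinh\pi\nu\,\sinh\pi q\;\,d\nu\,dq}{q\,(\cosh\pi\nu+\cosh\pi q)^2\,[\nu^2+(1+q^2)/\mu]^2},
\qquad\frac{\mu^2}{4(1+\mu)^2}\le I(\mu)\le\frac{\mu^2}4 .
\end{equation}

(c) For $M=2$, the matrix $\tilde\rho_\LR$ converges to the same Bell state as $\rho_\LR$.
\end{theorem}

Thus two impurities approach $|\Phi^+\rangle$ for $\lambda\le0$ and $|\Psi^+\rangle$ for $\lambda>0$. For $M>2$ and $\lambda\le0$, the fidelity with the Greenberger-Horne-Zeilinger (GHZ) state $(|{\rm L}\cdots{\rm L}\rangle+|{\rm R}\cdots{\rm R}\rangle)/\sqrt2$ is $(1+\V)/2+O(\eta)$ and tends to one.

\section{Bath induced ordering of the impurities}
\label{sec:order}

\subsection{Impurities at the edge of the cloud}

The undisturbed bath acts on an impurity with the potential $v(x)=gN\phi_0(x)^2$. We define the position $d>0$ of its edge by $v(d)=\mu^2d^2/2$, so that
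\begin{equation}\label{eq:d}
v(x)=\tfrac12\mu^2d^2e^{-\mu(x^2-d^2)},\qquad\mu d^2=(1+o(1))\ln N .
\end{equation}
The small parameter of the problem will be $\eps=d^{-1/2}$.

For each sign pattern $s$, the \emph{sector} $s$ is the region where $s_ax_a>d/4$ for all $a$. Let $H_s$ be $H$ with Dirichlet conditions on this region, with positive ground state $\Psi_s$ and energy $E_s\ge E$. On the same region let
\begin{equation}
T_s=\sum_a\Big(-\tfrac12\partial_{x_a}^2+\tfrac12x_a^2+v(x_a)\Big)+\lambda\sum_{a<b}\delta(x_a-x_b),
\end{equation}
with positive ground state $U_s$ and energy $e_s$. Let $u>0$ and $e$ be the ground state and energy of $k=-\frac12\partial_x^2+\frac12x^2+v$ on $(d/4,\infty)$, again with a Dirichlet condition. Let $n_s$ be the number of pairs of impurities on the same side. If $\lambda n_s=0$, then $U_s=\prod_au(|x_a|)$. The following facts are proved in Appendix~\ref{app:airy}.

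\begin{lemma}\label{lem:mf}
(i) We have $e=d^2/2+O(d^{2/3})$, $\int|x-d|\,u^2\le Cd^{-1/3}$ and $\int u^4\ge cd^{1/3}$. In the variable $z=d^{1/3}(x-d)$, the normalized function $u$ converges in $L^2$ to the Dirichlet ground state of $-\frac12\partial_z^2+z$ on $z>0$.

(ii) We have $e_s=Me+\lambda n_s\int u^4+O(1)$ and $\|U_s-\prod_au(|x_a|)\|\to0$. The gap of $T_s$ is at least $1$.

(iii) We have $\sum_av(x_a)\le C(T_s-e_s+1)$.
\end{lemma}

To include the fluctuations of the bath we use Mehler's kernel of $e^{-th}$,
\begin{equation}\label{eq:mehler}
\K_t(x,x')=\sqrt{\frac{\mu}{\pi(1-e^{-2t})}}\;\exp\Big[-\frac\mu4(x+x')^2\tanh\frac t2-\frac\mu4(x-x')^2\coth\frac t2\Big].
\end{equation}
Since $n\ge(n+1)/2$ for $n\ge1$, it gives
\begin{equation}\label{eq:G}
G_j(x):=\sum_{n\ge1}\frac{\phi_n(x)^2}{n^j}\le2^j\int_0^\infty t^{j-1}e^{-t}\K_t(x,x)\,dt\le\frac{C}{(1+|x|)^{2j-1}},\qquad j=1,2 .
\end{equation}
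By the Cauchy-Schwarz inequality, every $f\perp\phi_0$ satisfies
\begin{equation}\label{eq:point}
|f(x)|^2\le G_1(x)\langle f,hf\rangle .
\end{equation}
We now split the sector Hamiltonian as
\begin{equation}
H_s=e_s+A+W,\qquad A=T_s-e_s+\HC,\qquad W=V-\sum_av(x_a).
\end{equation}
The operator $A\ge0$ has ground state $\Psi_s^0=U_s\otimes\Omega$ and gap at least $1$. We put $\|f\|_A^2=\langle f,(A+1)f\rangle$.

\begin{lemma}\label{lem:pert}
In every sector, $\pm W\le C\eps(A+1)$ and $V_a\le C(A+1)$. Moreover $e_s-C\eps\le E_s\le e_s$, the gap of $H_s$ is at least $1/2$, and $\|\Psi_s-\Psi_s^0\|_A\le C\eps$.
\end{lemma}

\begin{proof}
Let $p_i$ project boson $i$ onto $\phi_0$, let $q_i=1-p_i$, and write $\delta_{ai}=g\delta(x_a-y_i)\ge0$. Since $|x_a|>d/4$, Eqs.~\eqref{eq:G} and \eqref{eq:point} give
\begin{equation}
\sum_iq_i\delta_{ai}q_i\le C\eps^2\HC,\qquad\sum_ip_i\delta_{ai}p_i=v(x_a)-g\phi_0(x_a)^2N_+ .
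\end{equation}
Here $g\phi_0(x_a)^2\le C\eps^2$ and $N_+\le\HC$. The cross terms obey
$\pm(p_i\delta_{ai}q_i+q_i\delta_{ai}p_i)\le\eps\,p_i\delta_{ai}p_i+\eps^{-1}q_i\delta_{ai}q_i$.
Hence $\pm W\le C\eps\,(\sum_av(x_a)+\HC)$, and Lemma~\ref{lem:mf}(iii) gives the first two claims.

Since $\langle\Psi_s^0,W\Psi_s^0\rangle=0$, we have $E_s\le e_s$. The min-max principle shows that the lowest two eigenvalues of $A+W$ are at least $-C\eps$ and $1-2C\eps$.

Write $\Psi_s=\alpha\Psi_s^0+f$ with $\alpha\ge0$ and $f\perp\Psi_s^0$. Testing the eigenvalue equation with $f$ and using $E_s\le e_s$ gives
\[
\tfrac12\|f\|_A^2\le\langle f,Af\rangle\le|\langle f,W\Psi_s\rangle|\le C\eps\|f\|_A(1+\|f\|_A).
\]
Thus $\|f\|_A\le C\eps$, and $1-\alpha\le\|f\|^2$.
\end{proof}

\subsection{The bath favours bunching}

For $\lambda\ne0$ the two lemmas already order the sector energies. For $\lambda=0$ all $e_s$ coincide, and the ordering is decided by the bath alone. It follows from an exact inequality.

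\begin{proposition}
Let $\lambda=0$, $\ell>0$ and $0<j<M$. Let $E_j(\ell)$ be the lowest energy when hard walls confine $j$ impurities to $x>\ell$ and the others to $x<-\ell$. For all $N$, $g$ and $\mu$,
\begin{equation}\label{eq:kohn}
E_j(\ell)\ge E+\frac{2j(M-j)\,\ell^2}{\mu N+M}.
\end{equation}
\end{proposition}

\begin{proof}
Let $Y=\sum_iy_i$, and let $H^{(t)}$ be $H$ with the trap centred at $t$. The interactions are translation invariant, so $H^{(t)}\ge E$. Completing squares gives
\[
H-\mu tY=H^{(t)}+t\sum_ax_a-\tfrac12(\mu N+M)t^2 .
\]
If $H_+$ denotes $H$ with all impurities confined to $x>\ell$, then for $t\ge0$
\begin{equation}\label{eq:tilt}
H_+-\mu tY\ge E+D(t),\qquad D(t)=Mt\ell-\tfrac12(\mu N+M)t^2 .
\end{equation}

We first replace $\delta$ by a smooth even bump, and we take traces without symmetrization, which does not affect ground-state energies. By the Feynman-Kac formula, the partition function at inverse temperature $\beta$ of the system in the statement is
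\[
Z_j=\int d\mathsf m\;Z_+^{\,j}Z_-^{\,M-j}.
\]
Here $\mathsf m$ is the positive, reflection-invariant measure on closed paths of the free bath. The factor $Z_\pm\ge0$ is the partition function of one impurity confined to $\pm x>\ell$ in the presence of a given bath path.

Put $\bar Y=\int_0^\beta Y$, the integral along the path. For $\tau>0$ let $t_+=(M-j)\tau$ and $t_-=j\tau$. Since $jt_+=(M-j)t_-$, H\"older's inequality gives
\[
Z_j\le\Big(\int d\mathsf m\,Z_+^Me^{\mu t_+\bar Y}\Big)^{j/M}\Big(\int d\mathsf m\,Z_-^Me^{-\mu t_-\bar Y}\Big)^{(M-j)/M}.
\]
The two integrals equal ${\rm Tr}\,e^{-\beta(H_+-\mu t_\pm Y)}$, the second after a reflection. Letting $\beta\to\infty$ and using Eq.~\eqref{eq:tilt},
\[
E_j(\ell)-E\ge\frac jMD(t_+)+\frac{M-j}MD(t_-)=j(M-j)\Big[2\tau\ell-\tfrac12(\mu N+M)\tau^2\Big].
\]
The choice $\tau=2\ell/(\mu N+M)$ gives Eq.~\eqref{eq:kohn}. As the bump shrinks to $\delta$, the interaction converges in form norm on $H^1$. The ground-state energies therefore converge, and the inequality persists.
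\end{proof}

The right-hand side of Eq.~\eqref{eq:kohn} is a recoil energy: impurities on the same side share the cost of displacing the cloud. The proof is unchanged if a contact interaction $g_{\rm C}$ is added within the bath.

\subsection{The two branches of the ground state}

We can now remove the walls. From here on, $s$ and $\bar s$ are the two patterns named in the Theorem.

\begin{lemma}\label{lem:cat}
In $L^2$, $\Psi=(\Psi_s+\Psi_{\bar s})/\sqrt2+O(\eta)$. Moreover $\langle\HC\rangle_\Psi\le Cd^2$, and $\|(e^{(|x|-R)_+}-1)\Psi\|\le3$ for some $R=Cd$.
\end{lemma}

\begin{proof}
For a one-boson function $f=\alpha\phi_0+f_\perp$ and any point $x$, Eq.~\eqref{eq:point} gives
\[
\phi_0(x)^2\|f\|^2\le2|f(x)|^2+2|f_\perp(x)|^2+\phi_0(x)^2\|f_\perp\|^2\le C\big(\langle f,hf\rangle+g|f(x)|^2\big).
\]
Summing over the bosons yields $v(x_a)\le C(\HC+V)$. The impurity kinetic energy absorbs the $\lambda$ term up to a constant, so
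\begin{equation}\label{eq:lower}
H\ge\tfrac12|x|^2+\HC+V-C\ge\tfrac12|x|^2+c\,v(x_a)-C .
\end{equation}
Since $E\le e_s\le Cd^2$, the bound on $\langle\HC\rangle_\Psi$ follows.

For every bounded real Lipschitz function $F(x)$, the eigenvalue equation implies
\begin{equation}\label{eq:ims}
\langle F\Psi,(H-E)F\Psi\rangle=\tfrac12\big\||\nabla F|\Psi\big\|^2 .
\end{equation}
Suppose that $w(x)\ge0$ is bounded, $|\nabla w|\le b$, and $H-E\ge b^2$ on the support of $w$. With $F=e^w-1$, Eq.~\eqref{eq:ims} gives $\sqrt2\,\|F\Psi\|\le\|F\Psi\|+1$, and hence $\|F\Psi\|\le3$.

We apply this twice, using Eq.~\eqref{eq:lower}. The choice $b=1$, $w=\min\{(|x|-R)_+,L\}$ with $L\to\infty$ proves the last claim of the lemma. Next, $v\ge N^{3/4-o(1)}$ on $|x_a|\le d/2$ by Eq.~\eqref{eq:d}, so we may take $b=N^{1/3}$ and $w=b\,(d/2-|x_a|)_+$. It follows that $\Psi$ has norm $O(\eta)$ on the region where some $|x_a|\le d/3$.

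Let $\chi$ vanish for $|x|\le d/4$, equal one for $|x|\ge d/3$, and be linear in between. Split $\Psi\prod_a\chi(x_a)$ into its pieces $f_{s'}$ in the different sectors. Then $\Psi=\sum_{s'}f_{s'}+O(\eta)$, and Eq.~\eqref{eq:ims} gives
\begin{equation}\label{eq:split}
\sum_{s'}\langle f_{s'},(H_{s'}-E)f_{s'}\rangle=O(\eta),
\end{equation}
where every term is non-negative.

For $s'\ne s,\bar s$ we have $E_{s'}-E\ge c/N$. If $\lambda=0$, this is the Proposition with $\ell=d/4$. If $\lambda\ne0$, Lemmas~\ref{lem:mf} and \ref{lem:pert} give the stronger bound $E_{s'}-E_s\ge cd^{1/3}$. These pieces therefore have norm $O(\eta)$.

In the sectors $s$ and $\bar s$ the gap is at least $1/2$. By Eq.~\eqref{eq:split}, $f_s$ and $f_{\bar s}$ are then multiples of $\Psi_s$ and $\Psi_{\bar s}$ up to $O(\eta)$. The two coefficients are positive, and they are equal by inversion symmetry.
\end{proof}

Since $\Psi_{\bar s}(x,y)=\Psi_s(-x,-y)$, the coherence between the two branches is $\langle\Psi_s,\Pi\Psi_s\rangle=\V+O(\eta)$. This proves Eq.~\eqref{eq:rho}.

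For $M=2$ the leading term of Eq.~\eqref{eq:rho} mixes two Bell states with weights $(1\pm\V)/2$, and has concurrence $\V$. Wootters' formula involves the singular values of $\sqrt\rho\,(\sigma_y\otimes\sigma_y)\sqrt{\rho^*}$, and $\|\sqrt\rho-\sqrt{\rho'}\|\le\|\rho-\rho'\|^{1/2}$. Hence $\mathcal C=\V+O(\eta)$.

\section{Suppressing impurity-bath correlations through the size of the bath}
\label{sec:coh}

\subsection{Excitations of the bath}

It remains to show that the bath keeps almost no record of which side the impurities are on. By Lemma~\ref{lem:cat} and $N_+\le N$, we may compute $P$ and $\langle N_+\rangle$ in the state $\Psi_s$, with an error $O(\eta)$.

A prime will denote the bath without its first boson, with $T_s$ left unchanged. Define
\begin{equation}
\psi_n=\sqrt N\int\phi_n(y_1)\Psi_s\,dy_1,\qquad b_a=g\sqrt N\,\Psi_s\big|_{y_1=x_a},\qquad b_a^0=g\sqrt N\,\phi_0(x_a)\,U_s\otimes\Omega' .
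\end{equation}
Then $\|\psi_n\|^2$ is the mean occupation of level $n$. Testing the eigenvalue equation with $\phi_n(y_1)$ gives the pull-through formula
\begin{equation}\label{eq:pull}
(H_s'-E_s+n)\,\psi_n=-\sum_a\phi_n(x_a)\,b_a .
\end{equation}
Lemma~\ref{lem:pert} controls its right-hand side:
\begin{equation}\label{eq:b}
\|b_a\|^2=g\langle\Psi_s,V_a\Psi_s\rangle\le C,\qquad\|b_a-b_a^0\|^2=g\langle\Psi_s-\Psi_s^0,V_a(\Psi_s-\Psi_s^0)\rangle\le C\eps^2 .
\end{equation}
The proof of that lemma also gives $\pm W'\le C\eps(A'+1)$, because removing one boson adds only a term $-\sum_ag\phi_0(x_a)^2=O(\eps^2)$. Together with $|E_s-e_s|\le C\eps$, this implies
\begin{equation}\label{eq:res}
\big\|(H_s'-E_s+n)^{-1}-(A'+n)^{-1}\big\|\le C\eps/n,\qquad n\ge1 .
\end{equation}
Finally, Eq.~\eqref{eq:G} shows that every function $f$ supported in the sector satisfies
\begin{equation}\label{eq:sum}
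\sum_{n\ge1}n^{-2}\|\phi_n(x_a)f\|^2\le Cd^{-3}\|f\|^2 .
\end{equation}
Let $\psi_n^0=-(A'+n)^{-1}\sum_a\phi_n(x_a)b_a^0$. Equations~\eqref{eq:pull}--\eqref{eq:sum} give
\begin{equation}\label{eq:N}
\langle N_+\rangle=\sum_{n\ge1}\|\psi_n\|^2\le Cd^{-3},\qquad\sum_{n\ge1}\|\psi_n-\psi_n^0\|^2\le Cd^{-4}.
\end{equation}
The bath can be odd only if some boson is excited. Hence $1-\V=2P\le2\langle N_+\rangle\le Cd^{-3}$, which is the bound on the visibility in part (a).

\subsection{The exact asymptotic law}

Odd parity requires at least one boson in an odd level. It is guaranteed if exactly one boson is excited and its level is odd. Therefore
\begin{equation}
\sum_{n\ \rm odd}\big\|\langle\Omega'|\psi_n\rangle\big\|^2\le P\le\sum_{n\ \rm odd}\|\psi_n\|^2,
\end{equation}
where $\langle\Omega'|\psi_n\rangle$ is a function of $x$. In $\psi_n^0$ the remaining bosons are exactly in the state $\Omega'$, so the two bounds coincide for $\psi_n^0$. By Eq.~\eqref{eq:N},
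\begin{equation}\label{eq:P}
P=\sum_{n\ \rm odd}\|\psi_n^0\|^2+O(d^{-7/2}).
\end{equation}

In the cases with $\lambda\ge0$ we have $\lambda n_s=0$, so $U_s$ is a product. With $J=\sqrt{gv}\,u$ we find, for odd $n$,
\begin{equation}\label{eq:prod}
\|\psi_n^0\|^2=M\big\|(k-e+n)^{-1}\phi_nJ\big\|^2+\sum_{a\ne b}s_as_b\,\frac{\langle u,\phi_nJ\rangle^2}{n^2}.
\end{equation}
The many-body problem has now been reduced to a one-body problem, which is solved in Appendix~\ref{app:layer}.

\begin{lemma}\label{lem:layer}
As $N\to\infty$, $\langle u,J\rangle\to0$ and
\begin{equation}
\Sigma:=\sum_{n\ \rm odd}\big\|(k-e+n)^{-1}\phi_nJ\big\|^2=\frac{g\,I(\mu)+o(1)}{\mu^4d^3}.
\end{equation}
\end{lemma}

By Minkowski's inequality and Eq.~\eqref{eq:G},
\[
\sum_{n\ge1}n^{-2}\langle u,\phi_nJ\rangle^2\le\Big(\int uJ\sqrt{G_2}\Big)^2\le Cd^{-3}\langle u,J\rangle^2=o(d^{-3}).
\]
The last term of Eq.~\eqref{eq:prod} is thus negligible, and $1-\V=2M\Sigma+o(d^{-3})$. Inserting $\mu d^2\sim\ln N$ proves Eq.~\eqref{eq:law}.

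The exponent has a simple origin. An impurity touches the bath only in a layer of width of order $1/d$, and exciting a boson there costs an energy of order $d^2$. The amplitude of this process carries the inverse of that energy, and it is spread over a momentum range of order $d$. Its total probability is therefore of order $d/d^4$.

\subsection{Entanglement with the bath}

Since $\Psi$ is pure, $S$ is the entropy of the bath state $\rho_{\rm C}$. We use natural logarithms. For $\alpha,\gamma>0$, the Gibbs variational principle with the operator $\alpha N_++\gamma\HC$ gives
\begin{equation}
S\le\alpha\langle N_+\rangle+\gamma\langle\HC\rangle-\sum_{n\ge1}\ln\big(1-e^{-\alpha-\gamma n}\big).
\end{equation}
Take $\alpha=8\ln d$ and $\gamma=d^{-5}$. The last term is then at most $2e^{-\alpha}/\gamma=2d^{-3}$. With Eq.~\eqref{eq:N} and Lemma~\ref{lem:cat} we obtain $S\le Cd^{-3}\ln d$.

Conversely, $\rho_{\rm C}$ commutes with $\Pi$ by inversion symmetry, so $S\ge-P\ln P$. For $\lambda\ge0$, Eq.~\eqref{eq:law} then gives $S\ge cd^{-3}\ln d$. This completes the proof of parts (a) and (b).

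Two consequences for the picture of Ref.~\cite{AnhTai} follow. First, the power laws $S\sim N^{-\beta}$ fitted there for $6\le N\le10$, with $\beta=0.079$ at $g_{\rm AB}=0$ and $\beta=0.13$ at $g_{\rm AB}=3$, cannot persist at large $N$. Second, separating from the bath does not force non-interacting impurities to lose their mutual correlations. At $\lambda=0$ we have $S\to0$, while the mutual information of the two qubits tends to its maximum of two bits.

\subsection{The integrated density matrix}

To prove part (c), let $M=2$ and split the integral defining $\Theta_{s'}$ at $|x|=2R$. By Lemma~\ref{lem:cat} and the Cauchy-Schwarz inequality, the outer part has norm at most $C\sqrt R\,e^{-R}$. The inner disc has area of order $d^2$. Using Cauchy-Schwarz on it, we find that $\|\Theta_{s'}\|=o(d^{-1/2})$ for $s'\ne s,\bar s$. We also find that the components of $\Theta_s$ and $\Theta_{\bar s}$ orthogonal to $\Omega$ have norm
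\[
O\big(d\,\langle N_+\rangle^{1/2}\big)+O\big(\sqrt R\,e^{-R}\big)=O(d^{-1/2}).
\]

Their components along $\Omega$ are equal by inversion symmetry. Each is the integral over a quadrant of the non-negative function $\langle\Omega|\Psi\rangle$, which in the quadrant $s$ equals $U_s/\sqrt2+o(1)$ in $L^2$. By Lemma~\ref{lem:mf}, $U_s$ has a fixed positive profile on the length scale $d^{-1/3}$, so this integral is at least $cd^{-1/3}$. These components dominate, and $\tilde\rho_\LR$ converges to the projector onto $(|s\rangle+|\bar s\rangle)/\sqrt2$. \qed

We note that exchange symmetry gives $\Theta_{\rm LR}=\Theta_{\rm RL}$ for all parameters. The bath therefore cannot reduce the anti-bunched coherence of $\tilde\rho_\LR$ at all. This accounts for a maximal concurrence at non-zero entropy, as reported in Ref.~\cite{AnhTai}. For the partial trace $\rho_\LR$, Eq.~\eqref{eq:law} shows that $|\Phi^+\rangle$ at $\lambda=0$ and $|\Psi^+\rangle$ at $\lambda>0$ lose the same coherence to leading order.

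\section{Conclusions}
\label{sec:concl}

We have proved that a large ideal bath produces impurity Bell states of arbitrarily high fidelity for every repulsive impurity-bath coupling and every mass ratio. The state $|\Phi^+\rangle$ arises from bath-mediated interactions alone, and the same mechanism gives GHZ states of more impurities. The remaining decoherence comes from single bosons excited at the edge of the cloud, and Eq.~\eqref{eq:law} gives its exact leading size.

The result has clear limits. The convergence is logarithmic, and we have not determined the bath size needed to reach a given fidelity. For $\lambda<0$ we have obtained only the upper bounds of part (a). Also, the odd trial state $f_s-f_{\bar s}$ has energy $E+O(\eta)$ by Eq.~\eqref{eq:split}. The ground state thus has a nearly degenerate partner, and its preparation must conserve inversion symmetry rather than rely on cooling. Finally, although the inequality~\eqref{eq:kohn} holds for an interacting bath, the coherence in that case remains open.

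\appendix

\section{The impurity wave function at the edge}
\label{app:airy}

We prove Lemma~\ref{lem:mf}. For $d/4\le x\le d$, Eq.~\eqref{eq:d} gives $v\ge v(d)[1+\mu(d^2-x^2)]$. For large $d$ this implies
\begin{equation}\label{eq:wall}
\tfrac12x^2-\tfrac12d^2+v\ge\tfrac34v\ge cd^2\qquad(d/4\le x\le d).
\end{equation}
In particular, $x^2/2+v\ge d^2/2$ on the whole half-line $x>d/4$.

In the variable $z$ we have $d^{-2/3}(k-d^2/2)=-\frac12\partial_z^2+Q_N(z)$. For $z>0$, the potential satisfies $Q_N\ge z$ and converges to $z$ uniformly on compact subsets. For $z\le0$, Eq.~\eqref{eq:wall} gives $Q_N\ge cd^{4/3}\ge c|z|$.

Normalized sequences of bounded energy are therefore precompact in $L^2$, and their limits vanish for $z<0$. Lower semicontinuity bounds their energies from below by those of the Airy operator, and trial functions in $C_c^\infty(0,\infty)$ give the matching upper bounds. By the min-max principle, the lowest two eigenvalues and the ground state converge to those of the Airy operator. The bound $Q_N\ge c|z|$ gives $\int|x-d|u^2\le Cd^{-1/3}$. Half of the probability then lies in an interval of length $Cd^{-1/3}$, so $\int u^4\ge cd^{1/3}$. This proves (i).

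In the same variables, each pair on the same side has the interaction $\lambda d^{-1/3}\delta(z_a-z_b)$. The $\delta$-function is form-bounded by the kinetic energy uniformly in $N$, and the rescaled gap is of order one. Regular perturbation theory gives the first-order energy with an error $O(d^{-2/3})$, changes the ground state by $O(d^{-1/3})$, and keeps the gap open. Multiplying the energies by $d^{2/3}$ proves (ii).

For (iii), let $f$ be the ground state of $T_s-\frac12\sum_av(x_a)$. Its energy is at most $e_s$, so $\langle|x|^2\rangle_f\le Cd^2$. Translate every coordinate outwards by $t=2\ln2/(\mu d)$. The translated function still lies in the sector, and its kinetic energy and $\lambda$ term are unchanged. Its trap energy increases by at most $C$. Moreover $v(|x|+t)\le v(x)/2$ for $|x|\ge d/4$. Using it as a trial function for $T_s$ gives $T_s-\frac12\sum_av(x_a)\ge e_s-C$, which is (iii).

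\section{The boundary layer}
\label{app:layer}

We prove Lemma~\ref{lem:layer} and the bounds in Eq.~\eqref{eq:I}. Set $\kappa=\mu d$ and $\xi=\kappa(x-d)$. Then
\begin{equation}
k-e=\frac{\kappa^2}2\big(-\partial_\xi^2+v_N+\delta_N\big),\qquad v_N=e^{-2\xi-\mu\xi^2/\kappa^2},\qquad\delta_N=\frac{x^2-2e}{\kappa^2},
\end{equation}
and $\delta_N\to0$ locally uniformly. The limiting operator is $\mathsf L=-\partial_\xi^2+e^{-2\xi}$.

\emph{Shape of $J$.} Let $w_N(\xi)=u(x)/u(d)$. By Eq.~\eqref{eq:wall} and Lemma~\ref{lem:mf}(i), $v_N+\delta_N\ge v_N/2$ for $\xi\le0$. Hence $w_N$ is convex and increasing there.

Positive solutions normalized at a point are precompact in $C^1_{\rm loc}$, by Harnack's inequality and the differential equation. Any limit solves $\mathsf Lw=0$ and is bounded as $\xi\to-\infty$. Therefore $w_N\to K_0(e^{-\xi})/K_0(1)$, where $K_0$ is the modified Bessel function.

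The weight $v_Nw_N^2$ cannot escape to infinity. On the left, the one-body version of Eq.~\eqref{eq:ims} with a linear cutoff on $[-r-1,-r]$ gives
\[
\int_{\xi<-r-1}v_Nw_N^2\le2w_N(-r)^2,
\]
which is small for large $r$. On the right, we use the fact that the Dirichlet ground state of a convex potential on an interval is log-concave~\cite{BL}. It applies because $x^2/2+v$ is convex on $x>d/4$. The logarithmic derivative of $K_0(e^{-\xi})$ tends to zero as $\xi\to\infty$, so $w_N\le Ce^{\xi/2}$ and $v_Nw_N^2\le Ce^{-\xi}$ for $\xi\ge0$.

Writing $J(x)=\|J\|\,\kappa^{1/2}\sigma_N(\xi)$ and using $\int_0^\infty zK_0(z)^2dz=1/2$, we conclude that
\begin{equation}
\sigma_N\to\sigma=\sqrt2\,e^{-\xi}K_0(e^{-\xi})\quad\text{in }L^2 .
\end{equation}
The same bounds give $\int xvu^2=(1+o(1))\,d\int vu^2$.

\emph{Norm of $J$.} Multiplying $(k-e)u=0$ by $u'$ and integrating gives the force balance
\[
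\int xu^2-2\mu\int xvu^2=\tfrac12u'(d/4)^2 .
\]
Since $u$ is convex on $(d/4,d/4+1)$ and normalized, $u'(d/4)^2\le3$. With Lemma~\ref{lem:mf}(i) we obtain $\int vu^2\to1/(2\mu)$, that is,
\begin{equation}
\|J\|^2\to\frac g{2\mu}.
\end{equation}
The function $J$ is concentrated on an interval of length $O(1/d)$. By Lemma~\ref{lem:mf}(i), the norm of $u$ on such an interval tends to zero. Hence $\langle u,J\rangle\to0$.

\emph{The sum over levels.} Let $\K_t^{\rm o}(x,x')=\frac12[\K_t(x,x')-\K_t(x,-x')]$ be the contribution of the odd levels to Eq.~\eqref{eq:mehler}. Then
\begin{equation}\label{eq:heat}
\Sigma=\int_0^\infty t\,dt\iint J(x)J(x')\,e^{-t(k-e)}(x,x')\,\K_t^{\rm o}(x,x')\,dx\,dx' .
\end{equation}
The double integral equals $\sum_{n\,\rm odd}e^{-nt}\langle\phi_nJ,e^{-t(k-e)}\phi_nJ\rangle$, so it lies between zero and $\|J\|^2\sup_{x>d/4}\K_t^{\rm o}(x,x)$. This supremum is at most $Ct^{-1/2}e^{-cd^2t}$ for $t\le1$. For $t\ge1$ it is at most $e^{1-t}\sup_{x>d/4}\K_1(x,x)\le Ce^{-t-cd^2}$. The range $t\ge1$ is therefore negligible. On the rest, dominated convergence applies in the variable $\tau=\kappa^2t/2$.

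At fixed $\tau$, Eq.~\eqref{eq:mehler} shows that $\K_t^{\rm o}/\kappa$ is uniformly bounded on $x,x'>d/4$ and converges pointwise to
\[
\frac12\int\frac{dq}{2\pi}\,e^{iq(\xi-\xi')}\,e^{-\tau(1+q^2)/\mu}.
\]
By the Feynman-Kac formula, the rescaled kernel of $e^{-t(k-e)}$ converges pointwise to that of $e^{-\tau\mathsf L}$. It is also bounded by a constant times the free heat kernel, because $x^2/2+v\ge d^2/2$ and $t(e-d^2/2)\to0$. Since $\sigma_N\to\sigma$ in $L^2$, we may pass to the limit in Eq.~\eqref{eq:heat}. The result is
\begin{equation}\label{eq:Iop}
\Sigma=\frac{2\|J\|^2}{\kappa^3}\big(I+o(1)\big),\qquad I=\int_{-\infty}^\infty\frac{dq}{2\pi}\,\Big\|\Big(\mathsf L+\frac{1+q^2}\mu\Big)^{-1}e^{iq\xi}\sigma\Big\|^2 ,
\end{equation}
and $2\|J\|^2/\kappa^3=(g+o(1))/(\mu^4d^3)$.

\emph{Evaluation of $I$.} The Kontorovich-Lebedev transform diagonalizes $\mathsf L$. The normalized continuum eigenfunctions are $\pi^{-1}(2\nu\sinh\pi\nu)^{1/2}K_{i\nu}(e^{-\xi})$, with eigenvalues $\nu^2$ and $\nu>0$. Formula 6.576.4 of Ref.~\cite{GR} gives
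\[
\int_0^\infty z^{-iq}K_{i\nu}(z)K_0(z)\,dz=\frac{2^{-2-iq}}{\Gamma(1-iq)}\,\Gamma\Big(\frac{1-iq+i\nu}2\Big)^2\,\Gamma\Big(\frac{1-iq-i\nu}2\Big)^2 .
\]
Using $|\Gamma(\frac12+ix)|^2=\pi/\cosh\pi x$ and $|\Gamma(1-iq)|^2=\pi q/\sinh\pi q$, the spectral density of $e^{iq\xi}\sigma$ with respect to $d\nu$ is
\[
\frac{\pi\nu\,\sinh\pi\nu\,\sinh\pi q}{q\,(\cosh\pi\nu+\cosh\pi q)^2}.
\]
Inserting it into Eq.~\eqref{eq:Iop} gives the integral in Eq.~\eqref{eq:I}.

The upper bound on $I$ follows from $\mathsf L\ge0$ and $\int(1+q^2)^{-2}dq/2\pi=1/4$. For the lower bound, the identity $\mathsf LK_0(e^{-\xi})=0$ gives $\langle\sigma,\mathsf L\sigma\rangle=2\int e^{-2\xi}K_0(e^{-\xi})^2d\xi=1$. The mean of $\mathsf L$ in the state $e^{iq\xi}\sigma$ is therefore $1+q^2$, and Jensen's inequality yields $I\ge\mu^2/[4(1+\mu)^2]$.

\begin{thebibliography}{99}
\bibitem{Horodecki} R. Horodecki, P. Horodecki, M. Horodecki, and K. Horodecki, Rev. Mod. Phys. \textbf{81}, 865 (2009).
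\bibitem{Review} S. I. Mistakidis \emph{et al.}, Phys. Rep. \textbf{1042}, 1 (2023).
\bibitem{Bergschneider} A. Bergschneider \emph{et al.}, Nat. Phys. \textbf{15}, 640 (2019).
\bibitem{Camacho} A. Camacho-Guardian, L. A. Pe\~na Ardila, T. Pohl, and G. M. Bruun, Phys. Rev. Lett. \textbf{121}, 013401 (2018).
\bibitem{Charalambous} C. Charalambous, M. A. Garc\'ia-March, A. Lampo, M. Mehboudi, and M. Lewenstein, SciPost Phys. \textbf{6}, 010 (2019).
\bibitem{Theel} F. Theel, S. I. Mistakidis, and P. Schmelcher, \emph{Crossover from attractive to repulsive induced interactions and bound states of two distinguishable Bose polarons}, arXiv:2303.04699.
\bibitem{DVZ15} A. S. Dehkharghani, A. G. Volosniev, and N. T. Zinner, \emph{Quantum impurity in a one-dimensional trapped Bose gas}, arXiv:1503.03725.
\bibitem{GarciaMarch} M. A. Garc\'ia-March, A. S. Dehkharghani, and N. T. Zinner, \emph{Entanglement of an impurity in a few-body one-dimensional ideal Bose system}, arXiv:1512.03367.
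\bibitem{DVZ18} A. S. Dehkharghani, A. G. Volosniev, and N. T. Zinner, \emph{Coalescence of two impurities in a trapped one-dimensional Bose gas}, Phys. Rev. Lett. \textbf{121}, 080405 (2018).
\bibitem{AnhTai25} T. D. Anh-Tai, M. A. Garc\'ia-March, T. Busch, and T. Fogarty, \emph{Quantum correlations and spatial localization in trapped one-dimensional ultra-cold Bose-Bose-Bose mixtures}, arXiv:2501.15358.
\bibitem{Biroli} M. Biroli, \emph{Capture of a diffusing lamb by three diffusing lions: hidden symmetry and an exact solution}, arXiv:2611.35079.
\bibitem{Krapivsky} P. L. Krapivsky and S. Redner, J. Phys. A \textbf{29}, 5347 (1996).
\bibitem{AnhTai} T. D. Anh-Tai, T. Fogarty, S. de Mar\'ia-Garc\'ia, T. Busch, and M. A. Garc\'ia-March, \emph{Engineering impurity Bell states through coupling with a quantum bath}, arXiv:2406.06966.
\bibitem{Kohn} W. Kohn, Phys. Rev. \textbf{123}, 1242 (1961); J. F. Dobson, Phys. Rev. Lett. \textbf{73}, 2244 (1994).
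\bibitem{Agmon} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton University Press, 1982).
\bibitem{Frohlich} J. Fr\"ohlich, Ann. Inst. H. Poincar\'e A \textbf{19}, 1 (1973).
\bibitem{Kenneth} O. Kenneth and I. Klich, Phys. Rev. Lett. \textbf{97}, 160401 (2006).
\bibitem{Wootters} W. K. Wootters, Phys. Rev. Lett. \textbf{80}, 2245 (1998).
\bibitem{BL} H. J. Brascamp and E. H. Lieb, J. Funct. Anal. \textbf{22}, 366 (1976), Sec.~6.
\bibitem{GR} I. S. Gradshteyn and I. M. Ryzhik, \emph{Table of Integrals, Series, and Products}, 7th ed. (Academic Press, 2007).
\end{thebibliography}

\end{document}
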